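\documentclass[11pt]{amsart}
\usepackage[margin=1.3in, centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\bd}{\mathbb D}
\newcommand{\bz}{\mathbb Z}
\newcommand{\bc}{\mathbb C}
\newcommand{\ep}{\epsilon}
\newcommand{\co}{\colon\thinspace}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem*{ThmA}{Theorem~\ref*{thm:main}}
\newtheorem*{ThmB}{Theorem~\ref*{thm:ladder}}
\newtheorem*{ThmC}{Theorem~\ref*{thm:count}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title{Breaking symmetry improves quasiconformal homogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
If only maps homotopic to isometries are allowed, the infimum of the quasiconformal homogeneity constants of hyperbolic surfaces other than the disk is \(1.36138\ldots\).
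Bonfert-Taylor, Canary and Taylor posed the problem of constructing a surface whose unrestricted constant is smaller.
We solve this problem, with closed surfaces.
We also answer two further questions in the negative: the distance from a \(K\)-quasiconformally homogeneous ladder surface to the regular covers is not bounded in terms of \(K\), and the number of almost conformal mapping classes of a thick closed surface is not bounded linearly in the genus.
\end{abstract}

\maketitle

\section{Introduction}

A Riemann surface \(X\) is called \(K\)-\emph{quasiconformally homogeneous}, or \(K\)-QCH, when any of its points can be taken to any other by a \(K\)-quasiconformal self-homeomorphism.
We write \(K(X)\) for the least such \(K\).
The unit disk is the only hyperbolic surface with \(K(X)=1\), and the main quantitative problem in the subject is the following:

\begin{quote}
\emph{How small can \(K(X)\) be for a hyperbolic surface other than the disk?}
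\end{quote}

In each dimension \(n\geq3\), the corresponding infimum is greater than \(1\) \cite[Theorem 1.4]{BCMT}.
The reason is that rigidity forces the relevant maps to be homotopic to isometries.
On a surface one can impose this as an extra requirement, which leads to the \emph{strong} homogeneity constant \(K_{aut}(X)\geq K(X)\) of \cite{BBCT}.
For this constant the problem was solved by Bonfert-Taylor, Martin, Reid and Taylor \cite[Theorem 2.3]{BMRT}: every hyperbolic surface other than the disk satisfies
\[
K_{aut}(X)>K_*=1.36138\ldots,
\]
and \(K_*\) is approached by regular covers of the \((2,3,7)\) triangle orbifold.

We know of no better upper bound for the infimum of \(K(X)\) in the literature.
In their survey, Bonfert-Taylor, Canary and Taylor ask for a surface with \(K(X)<K_*\) \cite[Problem 3]{BCT}.
Our main theorem provides such surfaces:

\begin{ThmA}
There is a constant \(K_0<K_*\) for which there exist \(K_0\)-QCH closed hyperbolic surfaces of arbitrarily large genus, as well as a \(K_0\)-QCH surface of infinite genus.
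\end{ThmA}

Here is the idea.
On a large regular cover of the \((2,3,7)\) orbifold, the hardest task is to move a point of order \(3\) to a point of order \(7\).
There are \(3\times7\) equally good ways to do it, one for each choice of a direction of departure and a direction of arrival.
We deform the conformal structure so that the deck transformations are no longer all conformal.
This makes some of the \(21\) maps worse and others better, and we need only one of them.
The difficulty is to gain for all pairs of points at once.
We show that this happens for a deformation pulled back from a seven-sheeted cover of the orbifold: the gain at every point of order \(7\) exceeds the possible loss at any point of order \(3\).

The argument is of first order, and we do not compute \(K_0\).
Nor do we decide whether the infimum of \(K(X)\) is greater than \(1\), which remains open.
Lower bounds are known for planar surfaces \cite{KM}, for hyperelliptic surfaces \cite{BBCT}, and for maps in certain subgroups of the mapping class group \cite{Greenfield,Vlamis}.
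In our closed examples the maps lie in a finite subgroup, a case in which Vlamis proved \(K\geq1.11469\ldots\) \cite{Vlamis}.

Our second theorem also compares QCH surfaces with regular covers.
In general a QCH surface need not be quasiconformally equivalent to a regular cover of a closed orbifold \cite{BCST}.
Basmajian and Vlamis \cite{BV} proved that it must be if it is a \emph{ladder surface}, meaning that it has two ends, both accumulated by genus.
They asked whether the Teichm\"uller distance to a regular cover can then be bounded explicitly in terms of \(K\).
In fact there is no such bound:

\begin{ThmB}
There is a constant \(K\) such that, for every \(Q\), some \(K\)-QCH ladder surface is not \(Q\)-quasiconformally equivalent to any regular cover of a closed hyperbolic orbifold.
\end{ThmB}

Finally, Vlamis \cite{Vlamis} showed that \(K(X)\) is bounded away from \(1\) on closed surfaces, provided there are \(\ell,C>0\) and \(K>1\) such that every closed surface of genus \(g\) and systole greater than \(\ell\) has at most \(Cg\) mapping classes of dilatation less than \(K\).
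He asked whether such constants exist.
They do not:

\begin{ThmC}
For all \(\ell>0\) and \(K>1\) there are \(c>0\) and closed hyperbolic surfaces of arbitrarily large genus \(g\), with systole greater than \(\ell\), on which at least \(e^{cg}\) mapping classes have \(K\)-quasiconformal representatives.
\end{ThmC}

The three proofs are independent, and we give them from shortest to longest.
A reader interested in the main theorem can pass directly from Section~\ref{sec:prelim} to Section~\ref{sec:main}.

\section{Preliminaries}
\label{sec:prelim}

All surfaces are oriented and all homeomorphisms preserve orientation.
We write \(\rho\) for the hyperbolic distance on the unit disk \(\bd\).
A \emph{coordinate centered at} \(a\in\bd\) is a M\"obius automorphism of \(\bd\) sending \(a\) to \(0\).

\subsection{Quasiconformal maps}

We use two standard facts.
The first is Wolpert's lemma, and for the second see \cite[Theorem 11.2]{Vuorinen}.

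\begin{lem}
\label{lem:basics}
If \(f\) is a \(K\)-quasiconformal homeomorphism between hyperbolic surfaces, then
\begin{enumerate}[(i)]
\item \(f\) changes the geodesic length of a free homotopy class by a factor of at most \(K\), and
\item the lifts of \(f\) to \(\bd\) are \((K,K\log4)\)-quasi-isometries.
\end{enumerate}
\end{lem}

A \emph{Beltrami differential} on \(\bd\) is a bounded form \(\nu(z)\,d\bar z/dz\).
If its supremum norm is less than \(1\), we call it a \emph{Beltrami coefficient}, and it defines a conformal structure on \(\bd\).
For coefficients \(\sigma_1\) and \(\sigma_2\), let \(K(g;\sigma_1,\sigma_2)\) denote the maximal dilatation of \(g\) as a map \((\bd,\sigma_1)\to(\bd,\sigma_2)\).
A homeomorphism of \(\bd\) is \emph{compactly supported} if it is the identity outside a compact set.

We will need to move points by small amounts.
Fix a smooth compactly supported function \(\chi\) on \(\bd\) with \(\chi(0)=1\).
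For small \(\xi\in\bc\), the map
\[
w_\xi(z)=z+\xi\chi(z)
\]
is a compactly supported diffeomorphism taking \(0\) to \(\xi\).
Using a coordinate centered at \(a\), we obtain such a map at any point \(a\), and we call it a \emph{nudge} at \(a\).
If \(\sigma\) is a continuous Beltrami coefficient, then \(K(w_\xi;\sigma,\sigma)\to1\) as \(\xi\to0\).
If \(\mu\) is a continuous Beltrami differential, the chain rule gives
\begin{equation}
\label{eq:nudge}
w_\xi^*(t\mu)=t\mu+\xi\chi_{\bar z}+o(|t|+|\xi|)
\end{equation}
uniformly on \(\bd\).

To correct maps to first order, we use a special case of \cite[Theorem 2]{DM}.

\begin{thm}
\label{thm:div}
Let \(E\) be a bounded plane domain with smooth boundary.
Every smooth function on \(\overline E\) with integral zero is the divergence of a \(C^1\) vector field on \(\overline E\) that vanishes on \(\partial E\).
\end{thm}

\subsection{Teichm\"uller's shift}
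\label{sec:shift}

Let \(\psi(d)\) be the least dilatation of a quasiconformal self-map of \(\bd\) that fixes \(\partial\bd\) pointwise and moves a given point a distance \(d\).
The function \(\psi\) is continuous and strictly increasing.
The extremal map, called the \emph{shift}, was found by Teichm\"uller \cite{Teich}; see \cite{Alberge} for an exposition.
We recall its construction for the points \(0\) and \(k=\tanh(d/2)\).

By Schwarz's formula \cite[Chapter VI]{Nehari}, the odd function
\begin{equation}
\label{eq:schwarz}
u(\zeta)=\sin\left(\frac{\pi}{2\mathbf K}\int_0^{\zeta/\sqrt k}\frac{ds}{\sqrt{(1-s^2)(1-k^2s^2)}}\right)
\end{equation}
maps the unit disk conformally onto the interior \(E\) of an ellipse with foci \(\pm1\).
Here \(\mathbf K>\pi/2\) is the same integral taken from \(0\) to \(1\).
Let \(r_1>r_2\) be the semi-axes of \(E\), let \(E'=iE\), and let \(\iota\) be the half-turn of \(\bd\) exchanging \(0\) and \(k\).
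Define double covers \(\pi_1\co E\to\bd\) and \(\pi_2\co E'\to\bd\), branched over \(0\) and \(k\) respectively, by
\[
\pi_1(u(\zeta))=\zeta^2,\qquad \pi_2(u)=\iota(\pi_1(iu)).
\]
The linear map
\[
L(x+iy)=\frac{r_2}{r_1}x+i\frac{r_1}{r_2}y
\]
takes \(E\) to \(E'\).

We have \(\pi_2\circ L=\pi_1\) on \(\partial E\).
Indeed, \(\pi_1(\frac12(\omega+\omega^{-1}))=\Psi(\omega^2)\), where \(\Psi\) maps a round annulus conformally onto \(\bd\smallsetminus[0,k]\).
Since \(\iota(\Psi(w))=\Psi(-w)\), also \(\pi_2(\frac12(\omega-\omega^{-1}))=\Psi(\omega^2)\), and on \(\partial E\) the map \(L\) sends \(\frac12(\omega+\omega^{-1})\) to \(\frac12(\omega-\omega^{-1})\).

\begin{thm}[Teichm\"uller]
The shift from \(0\) to \(k\) is the self-map of \(\bd\) induced by \(L\).
In particular, \(\psi(d)=(r_1/r_2)^2\).
\end{thm}

Let \(q_{0,k}\) be the quadratic differential on \(\bd\) with \(\pi_1^*q_{0,k}=du^2\).
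It is integrable, and holomorphic apart from a simple pole at \(0\).
Transporting by M\"obius maps defines \(q_{a,b}\) for all distinct \(a,b\in\bd\).
Note that \(\pi_2^*q_{k,0}=-du^2\).

The constant of \cite{BMRT} is \(K_*=\psi(D)\), where \(D\) is the diameter of the \((2,3,7)\) orbifold.
This diameter is the hypotenuse of the triangle with angles \(\pi/2,\pi/3,\pi/7\) (see Section~\ref{sec:deformation}), so
\begin{equation}
\label{eq:D}
\cosh D=\cot\frac\pi3\cot\frac\pi7=1.1988\ldots<\frac65,
\qquad\text{and hence}\qquad
\tanh^2\frac D2<\frac1{11}.
\end{equation}

\section{Counting almost conformal mapping classes}

\begin{thm}
\label{thm:count}
For all \(\ell>0\) and \(K>1\) there are \(c>0\) and closed hyperbolic surfaces of arbitrarily large genus \(g\), with systole greater than \(\ell\), on which at least \(e^{cg}\) mapping classes have \(K\)-quasiconformal representatives.
\end{thm}

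The surfaces consist of many pieces, each of which can be rotated independently at the price of a small fraction of a Dehn twist along its boundary.

\begin{proof}
Let \(S\) be the quotient of the upper half-plane by the principal congruence subgroup of a large prime level \(p\).
The hyperbolic elements of this group have trace at least \(p^2-2\) in absolute value, so we may assume that all closed geodesics of \(S\) are longer than \(2\ell\).
The number of cusps is \((p^2-1)/2\), which is even.

Open the cusps to geodesic boundary components of length \(\delta\), keeping the other Fenchel--Nielsen coordinates fixed, and call the result \(S_\delta\).
For small \(\delta\), the boundary collars have width greater than \(\ell+1\).
Moreover, every non-peripheral closed geodesic is longer than \(\ell\): one of length at most \(\ell\) cannot enter deeply into the collars, and away from the deep parts of the collars \(S_\delta\) converges to \(S\).

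Choose an integer \(n>\max\{1,\ell/\delta\}\) and a homomorphism \(H_1(S_\delta)\to\bz/n\bz\) sending half of the oriented boundary curves to \(1\) and the others to \(-1\).
Let \(W\) be the associated cover.
Its boundary components have length \(n\delta>\ell\), and the generator \(\tau\) of the deck group translates each of them along itself by \(\delta\).
In Fermi coordinates on a collar, \(\tau(r,x)=(r,x\pm\delta)\).
Replacing this by \((r,x\pm r\delta)\) for \(0\leq r\leq1\) gives a map \(\tau'\) that fixes \(\partial W\) pointwise and has dilatation \(1+O(\delta)\), independently of \(n\).
Fix \(\delta\) so small that this dilatation is less than \(K\).

Now arrange \(m\) copies of \(W\) in a cycle, gluing half of the boundary of each copy to the complementary half in the next.
This gives a closed surface \(X\) with \(2g-2=m|\chi(W)|\).
A closed geodesic in \(X\) covers a gluing curve, crosses a collar, or projects to a non-peripheral geodesic of \(S_\delta\).
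In each case it is longer than \(\ell\).

For each set of copies, apply \(\tau'\) on those copies and the identity on the others.
As \(\tau\) has no fixed point and \(\chi(W)\neq0\), the Lefschetz theorem shows that \(\tau\) acts non-trivially on \(H_1(W)\).
Thus \(\tau\) moves some oriented closed geodesic of \(W\).
Distinct oriented closed geodesics are not freely homotopic in \(X\), so our \(2^m\) maps are pairwise non-homotopic.
\end{proof}

\section{QCH ladder surfaces far from regular covers}

\begin{thm}
\label{thm:ladder}
There is a constant \(K\) such that, for every \(Q\), some \(K\)-QCH ladder surface is not \(Q\)-quasiconformally equivalent to any regular cover of a closed hyperbolic orbifold.
\end{thm}

The examples are finite covers of one periodic ladder, twisted along its length at two incommensurable rates.

Let \(P\) be a compact hyperbolic surface of genus two with two geodesic boundary components of equal length.
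Glue copies \(P_t\), \(t\in\bz\), end to end to form a ladder surface \(Y\) with an isometry \(T\) taking each \(P_t\) to \(P_{t+1}\).
Let \(\Lambda\cong\bz^4\) be the quotient of \(H_1(P)\) by the boundary class.
The quotient of \(H_1(Y)\) by the class of the gluing curves is then \(\bigoplus_{t\in\bz}\Lambda\).
Take Dehn twists about non-separating curves in two disjoint handles of \(P\).
They act on \(\Lambda\) by commuting matrices \(A\) and \(B\) that generate a copy of \(\bz^2\).

Fix an irrational number \(\alpha\) and put \(M_t=A^tB^{\lfloor\alpha t\rfloor}\).
Then
\begin{equation}
\label{eq:cocycle}
M_{s+t}=M_sM_tB^{\ep(s,t)},\qquad \ep(s,t)\in\{0,1\}.
\end{equation}
Define \(h\co\pi_1(Y)\to\Lambda\) by sending a loop of class \((v_t)_{t\in\bz}\) to \(\sum_tM_tv_t\), and let \(X_n\) be the cover of \(Y\) with fundamental group \(h^{-1}(n\Lambda)\).
Each \(\pi_1(P_t)\) surjects onto \(\Lambda\), so each \(P_t\) has connected preimage and \(X_n\) is a ladder surface.

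\begin{lem}
\label{lem:uniform}
There is a constant \(K\) such that every \(X_n\) is \(K\)-QCH.
\end{lem}

\begin{proof}
For \(s\in\bz\), define \(f_s\co Y\to Y\) by applying the inverse of the second Dehn twist on each \(P_t\) with \(\ep(s,t)=1\), and then applying \(T^s\).
These maps are uniformly quasiconformal.
By \eqref{eq:cocycle} we have \(h\circ(f_s)_*=M_s\circ h\), so they lift to every \(X_n\).
By compactness, any two points of \(P_0\) are related by a homeomorphism of \(Y\) that is isotopic to the identity and has uniformly bounded dilatation.
These maps lift as well.
Any two points of \(X_n\) are related by a composition of three such lifts and a deck transformation.
\end{proof}

\begin{lem}
\label{lem:short}
\leavevmode
\begin{enumerate}[(i)]
\item For each \(\ell\) there is a finite set \(\Lambda_\ell\subset\Lambda\) such that \(M_t^{-1}h(\gamma)\in\Lambda_\ell\) for all \(t\) and all loops \(\gamma\) of length at most \(\ell\) that meet \(P_t\).
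\item For some \(\ell_0\), the group \(\ker h\) is generated by elements of geodesic length at most \(\ell_0\).
\end{enumerate}
\end{lem}

\begin{proof}
The loops \(T^{-t}\gamma\) in (i) represent finitely many classes \((v_s)\), and \(M_t^{-1}h(\gamma)=\sum_sM_sB^{\ep(s,t)}v_s\).
This proves (i).

For (ii), let \(N_t\) be the kernel of \(h\) on \(\pi_1(P_t\cup P_{t+1})\).
It is finitely normally generated, since \(\Lambda\) is finitely presented.
By \eqref{eq:cocycle}, there are only two possibilities for \(N_t\) up to translation, so the normal generators can be chosen of bounded length.
In the quotient of \(\pi_1(Y)\) by the normal closure of all the \(N_t\), the image of \(\pi_1(P_t\cup P_{t+1})\) is mapped isomorphically to \(\Lambda\) by \(h\).
It therefore equals the image of \(\pi_1(P_t)\) and also that of \(\pi_1(P_{t+1})\).
So all these images coincide and the quotient is \(\Lambda\).
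Hence the conjugates of the chosen elements generate \(\ker h\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ladder}]
Given \(Q\), choose \(n\) so large that \(n\Lambda\) contains no non-zero element of \(\Lambda_{Q^2\ell_0}\).
Then every closed geodesic in \(X_n\) of length at most \(Q^2\ell_0\) lies in \(\ker h\).
By Lemma~\ref{lem:uniform}, it suffices to show that \(X_n\) is not \(Q\)-quasiconformally equivalent to a regular cover of a closed orbifold.

Suppose that it is.
The deck group of that cover has two ends, so it has an element of infinite order.
Transporting this element to \(X_n\) gives a homeomorphism \(F\) that generates an infinite, properly discontinuous group of \(Q^2\)-quasiconformal maps.
By Lemma~\ref{lem:basics}(i) and Lemma~\ref{lem:short}(ii), both \(F\) and \(F^{-1}\) take \(\ker h\) into itself.
Thus \(F\) induces an automorphism of \(\pi_1(X_n)/\ker h=n\Lambda\), given by a matrix \(U\).

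Fix \(x\in X_n\) and four loops at \(x\) that represent a basis of \(n\Lambda\).
By Lemma~\ref{lem:basics}(ii), their images under \(F^j\) are homotopic to loops at \(F^j(x)\) whose lengths are bounded independently of \(j\).
If \(F^j(x)\) lies over \(P_{t_j}\), then Lemma~\ref{lem:short}(i) shows that the matrices \(M_{t_j}^{-1}U^j\) form a finite set.
Two of them are equal, so \(U^p=A^aB^b\) for some \(p>0\) and some integers \(a,b\).
Taking \(j=mp\), we find that
\[
A^{ma-t_{mp}}B^{mb-\lfloor\alpha t_{mp}\rfloor}
\]
takes finitely many values as \(m\) varies.
Hence \(t_{mp}=ma+O(1)\) and \(\alpha t_{mp}=mb+O(1)\), so \(b=\alpha a\).
Since \(\alpha\) is irrational, \(a=0\).
But then the points \(F^{mp}(x)\) stay in a compact set, contradicting proper discontinuity.
\end{proof}

\section{Surfaces below the symmetric bound}
\label{sec:main}

We now turn to the main theorem:

\begin{thm}
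\label{thm:main}
There is a constant \(K_0<K_*\) for which there exist \(K_0\)-QCH closed hyperbolic surfaces of arbitrarily large genus, as well as a \(K_0\)-QCH surface of infinite genus.
\end{thm}

For a Beltrami differential \(\nu\) and distinct points \(a,b\in\bd\), define the \emph{cost}
\[
c_\nu(a,b)=\re\int_\bd\nu\,q_{a,b}.
\]
It is unchanged when a M\"obius map is applied to \(\nu\), \(a\) and \(b\) together.
We first show that the shift can be improved under any deformation of negative total cost.
We then expand the cost as a Fourier series in the direction from \(a\) to \(b\), and use the expansion to choose a deformation.

\subsection{Improving the shift}

The next lemma is a one-sided version of the familiar formula for the derivative of the Teichm\"uller distance (compare \cite{Earle}).
We need compactly supported maps, so we give a direct proof.

\begin{lem}
\label{lem:variation}
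Let \(a,b\in\bd\) be at distance \(d>0\), and let \(\nu_1,\nu_2\) be continuous Beltrami differentials with
\[
c_{\nu_1}(a,b)+c_{\nu_2}(b,a)<0.
\]
Let \(s_n\to0\) be positive, and let \(\sigma_{i,n}\) be continuous Beltrami coefficients with \(\sigma_{i,n}/s_n\to\nu_i\) uniformly for \(i=1,2\).
Then for all large \(n\) there is a compactly supported quasiconformal homeomorphism \(g\) of \(\bd\) with \(g(a)=b\) and \(K(g;\sigma_{1,n},\sigma_{2,n})<\psi(d)\).
\end{lem}

\begin{proof}
Normalize so that \(a=0\) and \(b=k\), and use the notation of Section~\ref{sec:shift}.
Consider the functions \(f_1=2\re\pi_1^*\nu_1\) on \(E\) and \(f_2=-2\re\pi_2^*\nu_2\) on \(E'\).
They are bounded, even, and continuous away from \(0\).
Their integrals are \(4c_{\nu_1}(a,b)\) and \(4c_{\nu_2}(b,a)\), and \(E\) and \(E'\) have the same area.
We can therefore find \(\ep>0\) and smooth even functions \(h_1\) on \(\overline E\) and \(h_2\) on \(\overline{E'}\) such that
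\begin{enumerate}[(a)]
\item \(h_i\geq f_i+4\ep\) everywhere, and \(h_i\geq2\|\nu_i\|_\infty+4\ep\) near the boundary;
\item the mean values of \(h_1\) and \(h_2\) add up to a negative number \(-m\).
\end{enumerate}
By Theorem~\ref{thm:div}, there is a \(C^1\) vector field \(V=(V_1,V_2)\) on \(\overline E\), vanishing on \(\partial E\), with
\[
\dv(V_1,-V_2)=h_1+h_2\circ L+m.
\]
The right side is even, so we may replace \(V\) by its odd part.
For small \(s>0\), the map \(G_s=L\circ(\mathrm{id}+sV)\) is then an odd diffeomorphism \(\overline E\to\overline{E'}\) that agrees with \(L\) on \(\partial E\).
It descends to a quasiconformal map \(g_s\) of \(\bd\) that fixes \(\partial\bd\) pointwise and sends \(0\) to \(k\).

The matrix \(L\) is diagonal, and its second entry is the larger one.
Hence, for small matrices \(X\) and \(Y\), the logarithm of the dilatation of \((I+Y)L(I+X)\) is
\[
\log\psi(d)+(X_{22}-X_{11})+(Y_{22}-Y_{11})+O(\|X\|^2+\|Y\|^2).
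\]
It follows that if \(\alpha\) and \(\beta\) are Beltrami coefficients on \(E\) and \(E'\) of norm \(O(s)\), then the logarithm of the dilatation of \(G_s\co(E,\alpha)\to(E',\beta)\) at \(u\) is
\[
\log\psi(d)-s\dv(V_1,-V_2)(u)+2\re\alpha(u)-2\re\beta(G_s(u))+O(s^2),
\]
uniformly in \(u\).
Since \(h_2\circ G_s=h_2\circ L+O(s)\), this is at most \(\log\psi(d)-ms+O(s^2)\) whenever
\begin{equation}
\label{eq:majorant}
2\re\alpha\leq sh_1\qquad\text{and}\qquad-2\re\beta\leq sh_2.
\end{equation}

Now fix a large \(n\) and drop it from the notation.
We may assume that \(\|\sigma_i-s\nu_i\|_\infty\leq\ep s\).
For \(r<1\), put \(\sigma_i^r(z)=\sigma_i(rz)\).
As \(\nu_i\) is uniformly continuous on compact sets, (a) shows that \(\alpha=\pi_1^*\sigma_1^r\) and \(\beta=\pi_2^*\sigma_2^r\) satisfy \eqref{eq:majorant} for all \(r\) close to \(1\).
Define \(g_{s,r}(z)=rg_s(z/r)\) for \(|z|\leq r\), and extend it by the identity.
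As a map \((\bd,\sigma_1)\to(\bd,\sigma_2)\), it has dilatation at most \(e^{-ms/2}\psi(d)\) on \(|z|<r\) and dilatation \(1+O(s)\) elsewhere.
Both bounds are less than \(\psi(d)\) and independent of \(r\).
Finally, \(g_{s,r}(0)=rk\).
For \(r\) close enough to \(1\), we obtain \(g\) by composing \(g_{s,r}\) with the inverse of the nudge that takes \(k\) to \(rk\).
\end{proof}

\subsection{Fourier expansion of the cost}

From now on \(d=D\) and \(k=\tanh(D/2)\).
By \eqref{eq:D}, we have \(k^2<1/11\), and in particular \(k<1/3\).

\begin{lem}
\label{lem:coefficients}
Write \(q_{0,k}=\sum_{n\geq-1}p_nz^n\,dz^2\).
Then the \(p_n\) are real, \(p_{-1}\) and \(p_0\) are positive, and
\[
|p_n|\leq\frac{n+2}{2}\,k^np_0\qquad(n\geq0).
\]
\end{lem}

\begin{proof}
Put \(s=\zeta/\sqrt k\) and \(\lambda=(\pi/2\mathbf K)^2<1\).
As a function of \(s\), the map \eqref{eq:schwarz} satisfies
\[
(1-s^2)(1-k^2s^2)u''-s(1+k^2-2k^2s^2)u'+\lambda u=0.
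\]
Write \(u'=\sum_{n\text{ odd}}e_ns^{n-1}\), with \(e_1>0\) and \(e_{-1}=0\).
Comparing coefficients gives
\begin{equation}
\label{eq:recurrence}
(n+1)e_{n+2}=\Big((1+k^2)n-\frac\lambda n\Big)e_n-k^2(n-1)e_{n-2}.
\end{equation}
In particular, \(2e_3=(1+k^2-\lambda)e_1>0\).
For odd \(n\geq3\), let \(\delta_n=(n-1)(|e_n|-k^2|e_{n-2}|)\).
By \eqref{eq:recurrence} and the triangle inequality,
\[
\delta_{n+2}\geq\delta_n+\Big(1-k^2-\frac\lambda n\Big)|e_n|\geq\delta_n.
\]
On the other hand \(\delta_n\to0\), because \(u\) is holomorphic on the disk \(|s|<k^{-1/2}\), whose radius exceeds \(1\).
So \(\delta_n\leq0\), that is, \(|e_n|\leq k^2|e_{n-2}|\).

Put \(c_j=k^{-j}e_{2j+1}/e_1\).
Then \(c_0=1\), \(c_1>0\) and \(|c_{j+1}|\leq k|c_j|\).
Since \(z=ks^2\),
\[
q_{0,k}=\frac{e_1^2}{4kz}\Big(\sum_{j\geq0}c_jz^j\Big)^2dz^2.
\]
Up to the positive factor \(e_1^2/4k\), we have \(p_{-1}=1\) and \(p_0=2c_1\), while \(p_n\) is a sum of \(n+2\) products \(c_ic_j\) with \(i+j=n+1\).
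Each product is at most \(c_1k^n\) in absolute value.
\end{proof}

Rotating, we obtain
\[
q_{0,ke^{i\theta}}=\sum_{n\geq-1}p_ne^{-i(n+2)\theta}z^n\,dz^2.
\]
We pair this with two kinds of Beltrami differentials.
For the differential of a nudge, the Cauchy--Pompeiu formula gives
\begin{equation}
\label{eq:nudgecost}
c_{\xi\chi_{\bar z}}(0,ke^{i\theta})=-\pi p_{-1}\re(\xi e^{-i\theta}).
\end{equation}
Thus moving a point changes only the first harmonic of the cost.

Next, let \(\Phi=\sum_{n\geq0}\phi_nz^n\,dz^2\) be a holomorphic quadratic differential for which
\[
\mu_\Phi=(1-|z|^2)^2\,\overline{\Phi(z)}\,\frac{d\bar z}{dz}
\]
is bounded.
The assignment \(\Phi\mapsto\mu_\Phi\) commutes with pullback by M\"obius maps.
Put \(C=\pi p_0/3\) and, for \(\rho(a,b)=D\), define
\[
S_\Phi(a,b)=\frac1C\,\overline{\int_\bd\mu_\Phi\,q_{a,b}},
\qquad\text{so that}\qquad
c_{\mu_\Phi}(a,b)=C\re S_\Phi(a,b).
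\]
This is complex linear in \(\Phi\), and \(S_{\gamma^*\Phi}(a,b)=S_\Phi(\gamma a,\gamma b)\) for every M\"obius map \(\gamma\).
The integral of \((1-|z|^2)^2|z|^{2n}\) over \(\bd\) is \(2\pi/((n+1)(n+2)(n+3))\).
Together with Lemma~\ref{lem:coefficients}, this gives
\begin{equation}
\label{eq:fourier}
S_\Phi(0,ke^{i\theta})=\sum_{n\geq0}\beta_n\phi_ne^{i(n+2)\theta},
\qquad\beta_0=1,\qquad|\beta_n|\leq\frac{3k^n}{(n+1)(n+3)},
\end{equation}
where the \(\beta_n\) are real and independent of \(\Phi\).

\subsection{Choosing the deformation}
\label{sec:deformation}

Let \(\Gamma=\langle x,y\mid x^2,y^3,(xy)^7\rangle\) be the \((2,3,7)\) triangle group, acting on \(\bd\).
A \emph{\(3\)-vertex} or \emph{\(7\)-vertex} is a point whose stabilizer has that order.
Doubling the right triangle across the side opposite its angle \(\pi/3\) gives a fundamental triangle with angles \(\pi/3,\pi/3,2\pi/7\).
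Two of its sides have length \(D\) and join a \(3\)-vertex to a \(7\)-vertex, and the third is shorter.
The diameter of a triangle is attained only at the endpoints of a longest side, so
\begin{equation}
\label{eq:diameter}
\begin{gathered}
\rho(\Gamma a,b)\leq D\ \text{ for all }a,b\in\bd,\\
\text{with equality only for a \(3\)-vertex and a \(7\)-vertex.}
\end{gathered}
\end{equation}

Call two vertices \emph{neighbors} if they are the endpoints of a \(\Gamma\)-translate of a longest side.
A \(3\)-vertex has three neighbors and a \(7\)-vertex has seven, in equally spaced directions.
The group \(\Gamma\) is transitive on the pairs consisting of a \(3\)-vertex and one of its neighbors.

Let \(\Gamma\) act on seven letters by \(x\mapsto(1\,2)(3\,4)\) and \(y\mapsto(2\,3\,5)(4\,6\,7)\).
The product of these permutations is a \(7\)-cycle.
Let \(\Gamma'\) be the stabilizer of a letter.
By the Riemann--Hurwitz formula, \(\bd/\Gamma'\) is a sphere with four cone points, of orders \(2,2,2,3\).
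A quadratic differential on this sphere with simple poles at the cone points pulls back to a non-zero \(\Gamma'\)-invariant holomorphic quadratic differential \(\Phi\) on \(\bd\).
By contrast, every \(\Gamma\)-invariant holomorphic quadratic differential vanishes.

\begin{prop}
\label{prop:deformation}
After multiplying \(\Phi\) by a non-zero constant, the following hold.
\begin{enumerate}[(i)]
\item For every \(3\)-vertex \(a\), the average of \(\re S_\Phi(a,b)\) over the three neighbors \(b\) of \(a\) is less than \(0.21\).
\item For every \(7\)-vertex, take a coordinate centered there in which the neighbors are \(ke^{i\theta_j}\), where \(\theta_j=2\pi j/7\). Then for every \(\eta\in\bc\),
\[
\min_j\ \re\big(S_\Phi(0,ke^{i\theta_j})+\eta e^{-i\theta_j}\big)<-0.24.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Write \(\Gamma=\bigsqcup_{j=0}^6\Gamma'\gamma_j\) and consider the vector-valued differential \(\boldsymbol\Phi=(\gamma_j^*\Phi)_j\).
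We give \(\bc^7\) the norm \(\|v\|^2=\frac17\sum|v_j|^2\).
The group \(\Gamma\) permutes the entries of \(\boldsymbol\Phi\).
Consequently
\begin{equation}
\label{eq:trace}
\sum_j\gamma_j^*\Phi=0,
\end{equation}
and the function \(H=(1-|z|^2)^2\|\boldsymbol\Phi(z)\|\), which does not depend on the coordinate, is \(\Gamma\)-invariant.
Scale \(\Phi\) so that \(\max H=1\).

In any coordinate, write \(\boldsymbol\Phi=\sum\mathbf v_nz^n\,dz^2\).
Parseval's identity on the circle \(|z|=1/2\) gives
\begin{equation}
\label{eq:parseval}
\sum_{n\geq0}4^{-n}\|\mathbf v_n\|^2\leq\frac{256}{81}.
\end{equation}
So \(\|\mathbf v_n\|\leq\frac{16}{9}2^n\), and by \eqref{eq:fourier},
\[
|\beta_n|\,\|\mathbf v_n\|\leq\ep_n:=\frac{16}{3}\cdot\frac{(2/3)^n}{(n+1)(n+3)}.
\]
We record the values
\begin{equation}
\label{eq:numbers}
\begin{gathered}
\ep_1=\frac49<0.445,\qquad\ep_3=\frac{16}{243}<0.066,\qquad\ep_4=\frac{256}{8505}<0.031,\\
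\sum_{n\geq7}\ep_n\leq\frac15\Big(\frac23\Big)^7<0.012.
\end{gathered}
\end{equation}

\emph{The loss at a \(3\)-vertex.}
For a \(3\)-vertex \(a\), let \(A(a)\) be the average of \(S_\Phi(a,b)\) over its neighbors \(b\).
This depends only on the \(\Gamma'\)-orbit of \(a\).
In a coordinate centered at \(a\) in which \(k\) is a neighbor, \eqref{eq:fourier} gives
\[
\mathbf A:=(A(\gamma_ja))_j=\sum_{n\equiv1\ (\mathrm{mod}\ 3)}\beta_n\mathbf v_n.
\]
By \eqref{eq:numbers}, \(\|\mathbf A\|<0.445+0.031+0.012<1/2\).

An element of order three has cycles of lengths \(1,3,3\) on the seven cosets.
So there are three \(\Gamma'\)-orbits of \(3\)-vertices, and the corresponding values \(A_0,A_1,A_2\) occur in \(\mathbf A\) with multiplicities \(1,3,3\).
By \eqref{eq:trace}, \(A_0+3A_1+3A_2=0\).
Multiply \(\Phi\) by a constant of modulus one so that \(A_1-A_2\) is purely imaginary, and choose its sign so that \(m=\re A_1=\re A_2\) is non-negative.
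Then \(\re A_0=-6m\), and
\[
6m^2=\frac{36m^2+6m^2}{7}\leq\|\mathbf A\|^2<\frac14.
\]
Hence \(\re A(a)\leq m<1/\sqrt{24}<0.21\) for every \(3\)-vertex \(a\).
This proves (i).

\emph{The size of \(\Phi\) at a \(7\)-vertex.}
Use a coordinate as in (ii), and write \(\Phi=\sum\phi_nz^n\,dz^2\).
The stabilizer of \(0\) permutes the cosets cyclically, so we may take \(\gamma_j(z)=e^{i\theta_j}z\).
Then \(\mathbf v_n=\phi_n(e^{i(n+2)\theta_j})_j\).
In particular \(\|\mathbf v_n\|=|\phi_n|\), and \(\mathbf v_n\) is orthogonal to \(\mathbf v_{n'}\) unless \(n\equiv n'\pmod 7\).

We claim that \(|\phi_0|^2>1/3\).
By \eqref{eq:diameter}, there is a point \(z\) with \(|z|\leq k\) and \(H(z)=1\).
Put \(w=4|z|^2<4/11\) and \(\alpha_n=2^{-n}|\phi_n|\).
Orthogonality, the Cauchy--Schwarz inequality and \eqref{eq:parseval} give, in turn,
\begin{align*}
\Big(1-\frac w4\Big)^{-4}=\|\boldsymbol\Phi(z)\|^2
&\leq\sum_{j=0}^6\Big(\sum_{l\geq0}w^{3l}\cdot\alpha_{j+7l}\,w^{(j+l)/2}\Big)^2\\
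&\leq\frac1{1-w^6}\sum_{j=0}^6\sum_{l\geq0}\alpha_{j+7l}^2\,w^{j+l}\\
&\leq\frac1{1-w^6}\Big(\alpha_0^2+w\Big(\frac{256}{81}-\alpha_0^2\Big)\Big).
\end{align*}
For \(0\leq w<4/11\) we have
\[
(1-w^6)\Big(1-\frac w4\Big)^{-4}\geq(1-w^6)\Big(1+w+\frac58w^2\Big)\geq1+w.
\]
If \(\alpha_0^2\leq1/3\), it would follow that \(1+w\leq\frac13+\frac{229}{81}w\), that is, \(w\geq27/74\).
But \(27/74>4/11\).
This proves the claim, so \(|\phi_0|>0.57\).

\emph{The gain at a \(7\)-vertex.}
Let \(F_0,\dots,F_6\) be the seven real numbers whose minimum is taken in (ii).
By \eqref{eq:trace}, their sum is zero.
Their second Fourier coefficient does not involve \(\eta\), and by \eqref{eq:fourier} it equals
\[
\widehat F=\frac17\sum_jF_je^{-2i\theta_j}
=\frac12\sum_{n\equiv0\ (\mathrm{mod}\ 7)}\beta_n\phi_n+\frac12\sum_{n\equiv3\ (\mathrm{mod}\ 7)}\beta_n\overline{\phi_n}.
\]
By \eqref{eq:numbers}, \(|\widehat F|>\frac12(0.57-0.066-0.012)>0.24\).
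On the other hand, with \(F_{\min}=\min_jF_j\),
\[
|\widehat F|=\Big|\frac17\sum_j(F_j-F_{\min})e^{-2i\theta_j}\Big|\leq\frac17\sum_j(F_j-F_{\min})=-F_{\min}.
\]
This proves (ii).
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Fix \(\Phi\) as in Proposition~\ref{prop:deformation} and let \(\mu=\mu_\Phi\).
This is a smooth, bounded, \(\Gamma'\)-invariant Beltrami differential.
For small \(t>0\), call a pair \((x,y)\in\bd\times\bd\) \emph{\(t\)-good} if there is a quasiconformal homeomorphism \(g\) of \(\bd\) that agrees with an element of \(\Gamma\) outside a compact set and satisfies
\[
g(x)=y\qquad\text{and}\qquad K(g;t\mu,t\mu)<K_*.
\]
This property is symmetric in \(x\) and \(y\), and it is invariant under \(\Gamma'\times\Gamma'\).

\begin{lem}
\label{lem:good}
For all sufficiently small \(t>0\), every pair is \(t\)-good.
\end{lem}

\begin{proof}
Otherwise there are positive \(t_n\to0\) and pairs \((x_n,y_n)\) that are not \(t_n\)-good.
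Since \(\Gamma'\) is cocompact, we may assume that \(x_n\to a\) and \(y_n\to b\).

Suppose first that \(\rho(\gamma a,b)<D\) for some \(\gamma\in\Gamma\).
The distance from \(\gamma a\) to \(b\) is still less than \(D\) in the Poincar\'e metric of a large round disk compactly contained in \(\bd\).
The shift of that disk, extended by the identity, takes \(\gamma a\) to \(b\) with dilatation less than \(K_*\).
Composing it with \(\gamma\) and with nudges at \(a\) and \(b\), we see that \((x_n,y_n)\) is \(t_n\)-good for large \(n\), a contradiction.

By \eqref{eq:diameter} and symmetry, we may therefore assume that \(a\) is a \(3\)-vertex and \(b\) is a \(7\)-vertex.
Write \(x_n=w_{\xi_n}(a)\) and \(y_n=w_{\eta_n}(b)\), using nudges at \(a\) and at \(b\) respectively.
Put \(s_n=t_n+|\xi_n|+|\eta_n|\) and pass to a subsequence along which
\[
(t_n,\xi_n,\eta_n)/s_n\to(\tau,\xi,\eta)\neq(0,0,0).
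\]
Let \(\sigma_{1,n}=w_{\xi_n}^*(t_n\mu)\) and \(\sigma_{2,n}=w_{\eta_n}^*(t_n\mu)\).
By \eqref{eq:nudge}, \(\sigma_{i,n}/s_n\) converges uniformly to \(\nu_i\), where
\[
\nu_1=\tau\mu+\xi\chi_{\bar z}\qquad\text{and}\qquad\nu_2=\tau\mu+\eta\chi_{\bar z}
\]
in the coordinates centered at \(a\) and \(b\) respectively.

Choose a neighbor \(b'\) of \(a\) minimizing \(c_{\nu_1}(a,b')\), and a neighbor \(a'\) of \(b\) minimizing \(c_{\nu_2}(b,a')\).
We claim that
\begin{equation}
\label{eq:negative}
c_{\nu_1}(a,b')+c_{\nu_2}(b,a')<0.
\end{equation}
By \eqref{eq:nudgecost}, the cost of a nudge has average zero over the neighbors of a vertex, and it vanishes at all of them only if the nudge parameter is zero.
This proves \eqref{eq:negative} when \(\tau=0\).
When \(\tau>0\), Proposition~\ref{prop:deformation} gives
\[
c_{\nu_1}(a,b')<0.21\,C\tau\qquad\text{and}\qquad c_{\nu_2}(b,a')<-0.24\,C\tau,
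\]
and \eqref{eq:negative} follows again.

Take \(\gamma\in\Gamma\) with \(\gamma a=a'\) and \(\gamma b'=b\).
Then \(c_{\gamma_*\nu_1}(a',b)=c_{\nu_1}(a,b')\).
For large \(n\), Lemma~\ref{lem:variation} provides a compactly supported map \(g\) with \(g(a')=b\) and
\[
K(g;\gamma_*\sigma_{1,n},\sigma_{2,n})<\psi(D)=K_*.
\]
The map \(w_{\eta_n}\circ g\circ\gamma\circ w_{\xi_n}^{-1}\) has this same dilatation as a self-map of \((\bd,t_n\mu)\).
It sends \(x_n\) to \(y_n\) and agrees with \(\gamma\) outside a compact set.
So \((x_n,y_n)\) is \(t_n\)-good, a contradiction.
\end{proof}

It remains to pass to a quotient.
As in \cite{BMRT}, we use covers of large injectivity radius.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix \(t>0\) as in Lemma~\ref{lem:good}.
If \(g\) shows that \((x,y)\) is \(t\)-good, then composing \(g\) with nudges gives maps for all nearby pairs.
These maps agree with \(g\) outside a common compact set, and their dilatations have a common bound less than \(K_*\).
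As \(\Gamma'\times\Gamma'\) acts cocompactly on \(\bd\times\bd\), there are constants \(K_0<K_*\) and \(R>0\) with the following property.
For all \(x,y\in\bd\), there are \(\gamma\in\Gamma\) and a homeomorphism \(g\) such that
\[
g(x)=y,\qquad K(g;t\mu,t\mu)\leq K_0,
\]
and \(g=\gamma\) outside the \(\rho\)-ball \(B\) of radius \(R\) about \(x\).

Let \(N\) be a normal subgroup of \(\Gamma\), contained in \(\Gamma'\), whose non-trivial elements move every point a distance greater than \(2R\).
Since \(\mu\) is \(N\)-invariant, \(X_N=(\bd,t\mu)/N\) is a hyperbolic Riemann surface.
Given \(x\) and \(y\), take \(g\), \(\gamma\) and \(B\) as above.
The closed ball \(\overline B\) embeds in \(X_N\), so \(\gamma^{-1}g\) defines a homeomorphism of \(X_N\) supported on its image.
The element \(\gamma\) also acts on \(X_N\), because \(N\) is normal.
The composition of these two maps sends the image of \(x\) to the image of \(y\).
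Near every point it is given by \(g\) on a suitable lift, so it is \(K_0\)-quasiconformal.
Thus \(X_N\) is \(K_0\)-QCH.

Only finitely many conjugacy classes in \(\Gamma\) move some point a distance at most \(2R\).
Since \(\Gamma\) is residually finite, we can therefore choose \(N\) of finite and arbitrarily large index, which gives closed surfaces of arbitrarily large genus.
For such an \(N\), the commutator subgroup \([N,N]\) satisfies the same hypotheses.
The surface \(X_{[N,N]}\) is the universal abelian cover of \(X_N\), and it has infinite genus.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alberge}
V.~Alberge, \emph{A commentary on Teichm\"uller's paper ``Verschiebungssatz der quasikonformen Abbildung''}, arXiv:1511.01444.

\bibitem{BV}
A.~Basmajian and N.~G. Vlamis, \emph{There are no exotic ladder surfaces}, arXiv:2009.14266.

\bibitem{BBCT}
P.~Bonfert-Taylor, M.~Bridgeman, R.~D. Canary and E.~C. Taylor, \emph{Quasiconformal homogeneity of hyperbolic surfaces with fixed-point full automorphisms}, Math. Proc. Cambridge Philos. Soc. \textbf{143} (2007), 71--84.

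\bibitem{BCMT}
P.~Bonfert-Taylor, R.~D. Canary, G.~Martin and E.~C. Taylor, \emph{Quasiconformal homogeneity of hyperbolic manifolds}, Math. Ann. \textbf{331} (2005), 281--295.

\bibitem{BCST}
P.~Bonfert-Taylor, R.~D. Canary, J.~Souto and E.~C. Taylor, \emph{Exotic quasiconformally homogeneous surfaces}, Bull. Lond. Math. Soc. \textbf{43} (2011), 57--62.

\bibitem{BCT}
P.~Bonfert-Taylor, R.~D. Canary and E.~C. Taylor, \emph{Quasiconformal homogeneity after Gehring and Palka}, Comput. Methods Funct. Theory \textbf{14} (2014), 417--430; arXiv:1401.3662.

\bibitem{BMRT}
P.~Bonfert-Taylor, G.~Martin, A.~W. Reid and E.~C. Taylor, \emph{Teichm\"uller mappings, quasiconformal homogeneity, and non-amenable covers of Riemann surfaces}, Pure Appl. Math. Q. \textbf{7} (2011), 455--468.

\bibitem{DM}
B.~Dacorogna and J.~Moser, \emph{On a partial differential equation involving the Jacobian determinant}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{7} (1990), 1--26.

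\bibitem{Earle}
C.~J. Earle, \emph{The Teichm\"uller distance is differentiable}, Duke Math. J. \textbf{44} (1977), 389--397.

\bibitem{Greenfield}
M.~Greenfield, \emph{A lower bound for Torelli-\(K\)-quasiconformal homogeneity}, arXiv:1309.2666.

\bibitem{KM}
F.~Kwakkel and V.~Markovic, \emph{Quasiconformal homogeneity of genus zero surfaces}, J. Anal. Math. \textbf{113} (2011), 173--195.

\bibitem{Nehari}
Z.~Nehari, \emph{Conformal mapping}, McGraw-Hill, New York, 1952.

\bibitem{Teich}
O.~Teichm\"uller, \emph{Ein Verschiebungssatz der quasikonformen Abbildung}, Deutsche Math. \textbf{7} (1944), 336--343.

\bibitem{Vlamis}
N.~G. Vlamis, \emph{Quasiconformal homogeneity and subgroups of the mapping class group}, Michigan Math. J. \textbf{64} (2015), 53--75; arXiv:1309.7026.

\bibitem{Vuorinen}
M.~Vuorinen, \emph{Conformal geometry and quasiregular mappings}, Lecture Notes in Mathematics 1319, Springer, Berlin, 1988.

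\end{thebibliography}

\end{document}
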